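# Integral Gassmann triples: Scott's family and a local–global principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subgroups $H_1,H_2$ of a finite group $G$ are *integrally equivalent* if $\mathbb Z[G/H_1]\cong\mathbb Z[G/H_2]$. In 1992 Scott showed that the two classes of subgroups $A_5$ in $\mathrm{PSL}_2(p)$, for $p\equiv\pm29\pmod{120}$, satisfy this condition locally at every prime. He verified it globally for $p=29$, and no other case has been known. We prove it for all but finitely many of these primes. We also prove that, in any finite group, two subgroups are locally equivalent if and only if their powers are integrally equivalent in a wreath product. As an application, we construct number fields with isomorphic multiplicative tori but non-isomorphic adele rings, answering two questions of Sutherland.

## 1. Introduction

Two number fields have the same Dedekind zeta function exactly when they come from a Gassmann triple, that is, from subgroups with $\mathbb Q[G/H_1]\cong\mathbb Q[G/H_2]$. Kammeyer and Kionke [KK] give conditions that force such fields to be isomorphic. We study the complementary question of how much arithmetic two non-isomorphic fields can share.

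Call $H_1,H_2\le G$ *integrally equivalent* if $\mathbb Z[G/H_1]\cong\mathbb Z[G/H_2]$ as $G$-modules. Call them *locally equivalent* if $\mathbb Z_\ell[G/H_1]\cong\mathbb Z_\ell[G/H_2]$ for every prime $\ell$. For the corresponding fields $K_1,K_2$, integral equivalence means that the tori $\mathrm{Res}_{K_i/\mathbb Q}\mathbb G_m$ are isomorphic. Prasad [P] showed that the fields then have isomorphic idele class groups and class groups, and that the corresponding curves have isomorphic Jacobians. For further geometric consequences see [AKMS].

### What was known

Local equivalence is easy to test. A group is *$\ell$-hypoelementary* if it has a normal $\ell$-subgroup with cyclic quotient, and *hypoelementary* if this holds for some prime $\ell$.

**Conlon's criterion** (see [Su, Proposition 3.1]). *Subgroups $H_1,H_2\le G$ are locally equivalent if and only if each hypoelementary subgroup of $G$ has equally many fixed points on $G/H_1$ and $G/H_2$. Equivalently, there is a bijection between the hypoelementary subgroups of $H_1$ and those of $H_2$ that preserves $G$-conjugacy classes.*

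Much less was known about integral equivalence.

* Scott [Sc] proved that the two classes of $A_5$ in $\mathrm{PSL}_2(p)$ are locally equivalent for $p\equiv\pm29\pmod{120}$, and integrally equivalent for $p=29$. All other primes are recorded as open in [Su, §3] and, in 2026, in [KLMRS, §1.2].
* The only nontrivial examples recorded in those papers are Scott's and those built from it. One further example can be read off from Hertweck's non-inner automorphism of a solvable group $X$ that becomes inner in $\mathbb ZX$ [H]: take its graph and the diagonal in $X\times X$.
* Sutherland [Su] showed that local equivalence does not imply integral equivalence, answering a question of Guralnick and Weiss [GW]. He left open whether integral equivalence forces the adele rings to be isomorphic. He also left open whether it implies *solvable equivalence*, meaning that $G/H_1\cong G/H_2$ as $D$-sets for every solvable $D\le G$.

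### Results

**Theorem A.** *Let $p\equiv\pm29\pmod{120}$ be a prime with $p>1.3\cdot10^7$. Then the two conjugacy classes of subgroups $A_5$ in $\mathrm{PSL}_2(p)$ are integrally equivalent.*

These groups are Galois groups over $\mathbb Q$ by Zywina [Z], and the subgroups are maximal. So for each such $p$ there are two non-isomorphic number fields of degree $p(p^2-1)/120$, with no intermediate subfields, whose multiplicative tori are isomorphic. We do not settle the primes with $29<p\le1.3\cdot 10^7$.

The second theorem turns every local equivalence into an integral one.

**Theorem B.** *Subgroups $H_1,H_2$ of a finite group $G$ are locally equivalent if and only if there is a transitive permutation group $\Pi$, of some degree $e$, such that $H_1^e$ and $H_2^e$ are integrally equivalent in $G\wr\Pi$. Moreover:*

1. *$\Pi$ can be chosen metabelian.*
2. *If all irreducible constituents of $\mathbb C[G/H_1]$ have real characters, for example if $G=S_n$, then $\Pi=C_2$ works.*
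3. *If $H_1,H_2$ are not conjugate in $G$, then $H_1^e,H_2^e$ are not conjugate in $G\wr\Pi$.*

**Theorem C.** *There are number fields $K_1,K_2$ with $\mathrm{Res}_{K_1/\mathbb Q}\mathbb G_m\cong\mathrm{Res}_{K_2/\mathbb Q}\mathbb G_m$ such that $K_2$ embeds in $\mathbb Q_5$ and $K_1$ does not. Integral equivalence implies neither isomorphism of adele rings nor solvable equivalence.*

In §4 we also obtain an integral version of the classical construction of Gassmann triples from regular representations, and solvable examples with abelian $H_i$.

We measure the obstruction to gluing local isomorphisms by determinants, following Eichler, Jacobinski and Fröhlich (see [CR, §§51–52]). In Theorem B, the symmetry of the wreath product makes this obstruction an $e$-th power. In Theorem A, a relation among permutation characters of $A_5$ removes it at all primes except $p$. What remains lies in $(\mathbb F_p^\times)^{29}$, and we remove it using units of $\mathbb ZG$ and Weil's bound. No computer calculation is used.

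## 2. Determinants

For a lattice $M$, write $M_\ell=\mathbb Z_\ell\otimes M$ and $\mathbb QM=\mathbb Q\otimes M$. Write $\operatorname{add}(M)$ for the class of direct summands of the modules $M^n$. All maps between modules are equivariant.

Fix embeddings $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$. Let $F$ be $\mathbb Q$ or $\mathbb Q_\ell$, and let $\alpha$ be an automorphism of an $FG$-module $V$. For an irreducible character $\chi$, afforded by $W_\chi$, put
$$\operatorname{Det}(\alpha)(\chi)=\det\big(\alpha\mid \operatorname{Hom}_G(W_\chi,\overline F\otimes V)\big).$$
This is $1$ if $\chi$ does not occur in $V$. The function $\operatorname{Det}(\alpha)$ records the reduced norms of $\alpha$ in the simple factors of $\operatorname{End}(V)$. It is multiplicative under composition and in short exact sequences.

The following two lemmas are standard.

**Lemma 2.1.** *Let $M,N$ be $\mathbb ZG$-lattices and $f:\mathbb QM\to\mathbb QN$ an isomorphism. Suppose that no irreducible character of Frobenius–Schur indicator $-1$ has multiplicity exactly $2$ in $\mathbb QM$. If for every $\ell$ there is an isomorphism $f_\ell:M_\ell\to N_\ell$ with $\operatorname{Det}(f^{-1}f_\ell)=1$, then $M\cong N$.*

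*Proof.* By the hypothesis on characters, no simple factor of $\operatorname{End}(\mathbb QM)$ is a totally definite quaternion algebra. So its group of elements of reduced norm $1$ satisfies strong approximation [PR, Theorem 7.12]. We may take $f_\ell=f$ for almost all $\ell$. There is then $\beta\in\operatorname{Aut}(\mathbb QM)$ with $\beta\in f^{-1}f_\ell\operatorname{Aut}(M_\ell)$ for all $\ell$. Thus $f\beta$ maps $M_\ell$ onto $N_\ell$ for all $\ell$, and hence maps $M$ onto $N$. ∎

**Lemma 2.2.** *Let $M$ be a $\mathbb Z_\ell G$-lattice or a finite-dimensional $\mathbb QG$-module. If $L\in\operatorname{add}(M)$, then $\operatorname{Det}\operatorname{Aut}(L)\subseteq\operatorname{Det}\operatorname{Aut}(M)$.*

*Proof.* Extend an automorphism of $L$ by the identity to some $M^n$. The ring $E=\operatorname{End}(M)$ is semilocal, so $\mathrm{GL}_n(E)$ is generated by $\mathrm{GL}_1(E)$ and the elementary matrices [CR, §40]. Elementary matrices are unipotent and have $\operatorname{Det}=1$. ∎

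## 3. Proof of Theorem B

Put $\Gamma=G\wr\Pi$. Every $\Gamma$-conjugate of $H_1^e$ is a product of $G$-conjugates of $H_1$, which proves (3).

The diagonal copy of a subgroup $E\le G$ has $|\Pi|\cdot|(G/H_i)^E|^e$ fixed points on $\Gamma/H_i^e$. The "if" direction therefore follows from Conlon's criterion.

Now assume that $H_1,H_2$ are locally equivalent. Regard $M=\mathbb Z[G/H_1]$ and $N=\mathbb Z[G/H_2]$ as lattices in one $\mathbb QG$-module $V$. Choose $\alpha_\ell\in\operatorname{Aut}(V_\ell)$ with $\alpha_\ell M_\ell=N_\ell$, and with $\alpha_\ell=1$ for almost all $\ell$. Let
$$\widetilde M=\operatorname{Ind}_{G^e}^\Gamma M^{\otimes e}=\mathbb Z[\Gamma/H_1^e],$$
and define $\widetilde N$ and $\widetilde V$ in the same way. Consider two conditions on $\Pi$.

* **(i)** There are $\beta\in\operatorname{Aut}(V)$ and $\gamma_\ell\in\operatorname{Aut}(M_\ell)$ with $\operatorname{Det}(\alpha_\ell)^e=\operatorname{Det}(\beta)\operatorname{Det}(\gamma_\ell)$ for all $\ell$.
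* **(ii)** $\widetilde V$ satisfies the hypothesis on characters in Lemma 2.1.

**These conditions imply $\widetilde M\cong\widetilde N$.** For an automorphism $\alpha$ of $V$ or $V_\ell$, let $\alpha^{(i)}$ be the automorphism of $\widetilde V$ or $\widetilde V_\ell$ induced by applying $\alpha$ in the $i$-th tensor factor. Let $m(\chi)$ be the multiplicity of $\chi$ in $V$. For $\psi\in\operatorname{Irr}(\Gamma)$, let $n_\psi(\chi_1,\dots,\chi_e)$ be the multiplicity of $\chi_1\otimes\dots\otimes\chi_e$ in $\psi|_{G^e}$. Frobenius reciprocity gives
$$\operatorname{Det}(\alpha^{(i)})(\psi)=\prod_{\chi_1,\dots,\chi_e}\operatorname{Det}(\alpha)(\chi_i)^{\,n_\psi(\chi_1,\dots,\chi_e)\prod_{k\ne i}m(\chi_k)}.$$
The function $n_\psi$ is invariant under the transitive group $\Pi$, so the right side does not depend on $i$. It also depends on $\alpha$ only through $\operatorname{Det}(\alpha)$, and does so multiplicatively. By (i), the isomorphism
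$$f_\ell=\alpha_\ell^{(1)}\cdots\alpha_\ell^{(e)}\,(\gamma_\ell^{(1)})^{-1}:\widetilde M_\ell\longrightarrow\widetilde N_\ell$$
therefore has the same $\operatorname{Det}$ as $f=\beta^{(1)}$. Lemma 2.1 applies.

**Choice of $\Pi$ in general.** Let $\mathcal A$ be the restricted product of the groups $\operatorname{Aut}(V_\ell)$ with respect to the subgroups $\operatorname{Aut}(M_\ell)$. The double cosets
$$\operatorname{Aut}(V)\backslash\mathcal A/\textstyle\prod_\ell\operatorname{Aut}(M_\ell)$$
classify the lattices locally isomorphic to $M$. There are finitely many by the Jordan–Zassenhaus theorem. So the abelian group
$$\operatorname{Det}\mathcal A\Big/\Big(\operatorname{Det}\operatorname{Aut}(V)\cdot\textstyle\prod_\ell\operatorname{Det}\operatorname{Aut}(M_\ell)\Big)$$
has finite order $h$, and (i) holds whenever $h\mid e$.

Take $\Pi=C_h\wr C_3$, of degree $3h$. Then $\Gamma=\Gamma_0\wr C_3$ with $\Gamma_0=G\wr C_h$, and $\widetilde V=\operatorname{Ind}_{\Gamma_0^3}^\Gamma W^{\otimes3}$ for a $\Gamma_0$-module $W$. An irreducible character of $\Gamma$ either extends a character $\chi\otimes\chi\otimes\chi$ or is induced from $\Gamma_0^3$. Its multiplicity in $\widetilde V$ is accordingly a cube or a multiple of $3$. So (ii) holds. This proves the "only if" direction and (1).

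**Real characters.** Suppose that all constituents of $V$ have real characters, and take $\Pi=C_2$. Let $b_M,b_N$ be the invariant forms on $V$ for which the two permutation bases are orthonormal. Write $b_N(x,y)=b_M(\sigma x,y)$ with $\sigma\in\operatorname{Aut}(V)$, and let $*$ denote the adjoint for $b_M$.

The form $b_N(\alpha_\ell x,\alpha_\ell y)$ is unimodular on $M_\ell$, so $\alpha_\ell^*\sigma\alpha_\ell\in\operatorname{Aut}(M_\ell)$. Also
$$\operatorname{Det}(\alpha_\ell^*)(\chi)=\operatorname{Det}(\alpha_\ell)(\bar\chi)=\operatorname{Det}(\alpha_\ell)(\chi).$$
This gives (i) with $e=2$ and $\beta=\sigma^{-1}$.

A character of multiplicity $2$ in $\widetilde V$ must be induced from some $\chi\otimes\chi'$ with $m(\chi)=m(\chi')=1$. A real character that occurs once in a real representation is realizable over $\mathbb R$. Hence so is the induced character, and (ii) holds. This proves (2). ∎

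## 4. Applications of Theorem B

Integral equivalence persists in any finite overgroup, by induction of modules. So Theorem B(2) gives:

> $(\ast)$ If $H_1,H_2$ are locally equivalent in $S_n$, then $H_1\times H_1$ and $H_2\times H_2$ are integrally equivalent in $S_{2n}$.

**Corollary 4.1.** *Let $H_1,H_2$ be groups of order $n$ with equally many subgroups of each hypoelementary isomorphism type. Then $H_1\times H_1$ and $H_2\times H_2$ embed in $S_{2n}$ as integrally equivalent subgroups.*

*Proof.* Embed $H_1,H_2$ regularly in $S_n$. Isomorphic semiregular subgroups of $S_n$ are conjugate, so Conlon's criterion and $(\ast)$ apply. ∎

The next result determines exactly which subgroups can tell integrally equivalent actions apart.

**Proposition 4.2.** *Let $D$ be a finite group. There is a finite group $\Gamma\ge D$ with integrally equivalent subgroups $U_1,U_2$ such that $\Gamma/U_1\not\cong\Gamma/U_2$ as $D$-sets if and only if $D$ is not hypoelementary. In that case $\Gamma$ can be taken symmetric, with $D$ fixing a point of $\Gamma/U_2$ and no point of $\Gamma/U_1$.*

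*Proof.* A $D$-set is determined by the numbers of fixed points of the subgroups of $D$. So "only if" follows from Conlon's criterion.

Suppose that $D$ is not hypoelementary. Burnside's table of marks is invertible over $\mathbb Q$. Hence some virtual $D$-set has fixed-point count $0$ at every proper subgroup and a positive count at $D$. Write it as $Y_1-Y_2$, where $Y_1,Y_2$ have no orbit type in common. Then $D$ fixes a point of $Y_1$ and no point of $Y_2$. Add a regular orbit to both sets.

We obtain embeddings $\rho_1,\rho_2:D\to S_n$ whose restrictions to each proper subgroup are conjugate. By Conlon's criterion, the groups $H_i=\rho_i(D)$ are locally equivalent. By $(\ast)$, the groups $U_i=H_i\times H_i$ are integrally equivalent in $\Gamma=S_{2n}$.

Embed $D$ in $\Gamma$ by $(\rho_2,\rho_2)$, so that $D\le U_2$. The group $U_1$ fixes one of the $2n$ letters and $D$ does not. So no conjugate of $D$ lies in $U_1$. ∎

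**Proof of Theorem C.** The Galois group $D$ of $\mathbb Q_5(\zeta_3,\sqrt[6]5)/\mathbb Q_5$ is dihedral of order $12$. It is solvable and not hypoelementary. Take $D\le\Gamma=S_{2n}$ and $U_1,U_2$ from Proposition 4.2. These subgroups are integrally equivalent but not solvably equivalent.

The action of $D$ on the $2n$ letters defines an étale algebra $\mathbb Q_5[x]/(g_0)$ of degree $2n$. Approximate $g_0$ by a rational polynomial $g$ whose factorizations at auxiliary primes force its Galois group to be $S_{2n}$. By Krasner's lemma, a close enough approximation has $D$ as a decomposition group at $5$.

Let $K_i$ be the fixed field of $U_i$ in the splitting field of $g$. The torus $\mathrm{Res}_{K_i/\mathbb Q}\mathbb G_m$ has character lattice $\mathbb Z[\Gamma/U_i]$, so the two tori are isomorphic. The field $K_i$ embeds in $\mathbb Q_5$ exactly when $D$ fixes a point of $\Gamma/U_i$. Thus $\mathbb Q_5$ is a completion of $K_2$ but not of $K_1$. The completions are the factors of the adele ring cut out by its primitive idempotents, so the adele rings are not isomorphic. ∎

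**Corollary 4.3.** *There is a finite solvable group with non-conjugate, integrally equivalent abelian subgroups.*

*Proof.* For $q=2,3$, put $F=\mathbb F_{q^2}$ and $G_q=(F\otimes_{\mathbb F_q}F)\rtimes(F^\times\times F^\times)$. Let $\tau_q$ be the automorphism exchanging the two factors. It exchanges the subgroups $W_q=1\otimes F$ and $W_q'=F\otimes1$. Put $X_q=G_q/W_q$ and $X_q'=G_q/W_q'$.

A tensor of rank one lies in exactly one conjugate of $W_q$ and exactly one of $W'_q$. A tensor of rank two lies in none. So cyclic subgroups have equally many fixed points on $X_q$ and $X_q'$. The same holds for $\ell$-hypoelementary subgroups with $\ell\ne q$, since such a subgroup is a cyclic $q$-group if it has a fixed point.

Let $G=(G_2\times G_3)\rtimes\langle(\tau_2,\tau_3)\rangle$. Its subgroups $H_1=W_2\times W_3$ and $H_2=W_2\times W_3'$ are not conjugate. For $E\le G_2\times G_3$,
$$|(G/H_1)^E|-|(G/H_2)^E|=\big(|X_2^E|-|X_2'^E|\big)\big(|X_3^E|-|X_3'^E|\big).$$
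If $E$ is hypoelementary, one of the two factors vanishes. Subgroups not contained in $G_2\times G_3$ have no fixed points. So $H_1,H_2$ are locally equivalent, and Theorem B(1),(3) applies. ∎

## 5. Proof of Theorem A

Fix $p$ as in Theorem A. Put $G=\mathrm{PSL}_2(p)$ and $\widetilde G=\mathrm{PGL}_2(p)$. Fix $H\cong A_5$ in $G$ and $x\in\widetilde G\setminus G$. The two classes are represented by $H$ and $xHx^{-1}$. Put
$$M=\mathbb Z[G/H],\qquad N=\mathbb Z[G/xHx^{-1}],\qquad \mathcal U_\ell=\operatorname{Det}\operatorname{Aut}(M_\ell).$$

### 5.1 Standard facts

We use the following facts about $G$; see [A], [Bo], [Bu].

**(F1)** The maximal tori of $\widetilde G$ are cyclic of orders $4a$ and $2b$, where $\{4a,2b\}=\{p-1,p+1\}$. Our congruence gives $\gcd(a,30)=1$, $b$ odd and $15\mid b$. Each torus has dihedral normalizer and meets $G$ in a subgroup of index $2$. Distinct maximal tori intersect trivially. A Sylow $2$-subgroup of $G$ is a self-centralizing Klein four-group, with normalizer $S_4$ in $\widetilde G$.

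**(F2)** A nontrivial irreducible character $\chi$ of $G$ has degree at least $(p-1)/2$. On the non-identity elements of a torus of $G$, it agrees up to sign with a sum of at most two linear characters. Consequently
$$\langle\chi,1\rangle_H\ge\frac{(p-1)/2-118}{60}>6.\tag{1}$$

**(F3)** For odd $\ell\ne p$, every simple $\overline{\mathbb F}_\ell G$-module lifts to characteristic zero. For $\ell=2$, the non-principal blocks have defect groups of order at most $2$. The nontrivial simple modules in the principal $2$-block are the two Galois-conjugate constituents of a simple $\mathbb F_2G$-module $S_0$. Here $S_0$ is the augmentation submodule of $\mathbb F_2[\mathbb P^1(\mathbb F_p)]$ modulo the constants.

**(F4)** The simple $\mathbb F_pG$-modules are $V_j=\operatorname{Sym}^{2j}(\mathbb F_p^2)$ for $0\le j\le(p-1)/2$. They are absolutely simple. If $\operatorname{Ext}^1_{\mathbb F_pG}(V_i,V_j)\neq0$, then $\dim V_i+\dim V_j=p\pm1$. A semisimple element whose two eigenvalues have ratio $z$ acts on $V_j$ with eigenvalues $z^i$, $-j\le i\le j$.

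By (1), every irreducible character occurs in $\mathbb QM$, and none has multiplicity $2$. So Lemma 2.1 is available.

We also use an elementary observation.

> $(\dagger)$ Let $X$ be a transitive $K$-set. Suppose that a Sylow $\ell$-subgroup of $K$ fixes a point $x_0$ and acts freely on the other points. Then $\mathbb Z_\ell X=\mathbb Z_\ell\oplus I$, where the augmentation submodule $I$ is projective and $I^K=0$.

Indeed, $|X|$ is prime to $\ell$, and the Sylow subgroup freely permutes the basis $\{y-x_0: y\ne x_0\}$ of $I$.

### 5.2 Projective summands away from $p$

**Lemma 5.1.** *Let $\ell\neq p$ and let $Q$ be a projective $\mathbb Z_\ell G$-lattice. If $Q^G=0$ or $\ell\nmid30$, then $Q\in\operatorname{add}(M_\ell)$.*

*Proof.* Put $\nu=\sum_{h\in H}h$. Suppose that $S$ is a simple $\mathbb F_\ell G$-module and that $\nu s\ne0$ for some $s\in S$. The surjection $M_\ell\to S$, $gH\mapsto g\nu s$, factors through $\mathbb Z_\ell G$, and hence through the projective cover $P(S)$. By Nakayama's lemma $M_\ell$ maps onto $P(S)$, so $P(S)$ is a summand of $M_\ell$.

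If $S$ is trivial, then $P(S)^G\ne0$, and $\nu S\ne0$ when $\ell\nmid30$. It therefore suffices to prove $\nu S\ne0$ for every nontrivial simple $S$.

First let $\ell=2$ and $S=S_0$. A non-identity element fixes at most two points of $\mathbb P^1(\mathbb F_p)$. So $H$ has at least $(p-117)/60>2$ regular orbits there. Thus $\nu$ has rank greater than $2$ on the permutation module, and is nonzero on $S_0$.

In all other cases, replace $S$ by a simple constituent over $\overline{\mathbb F}_\ell$. It lifts to a lattice with irreducible character $\chi\ne1$. For odd $\ell$ this is (F3). For $\ell=2$, a vertex of $S$ has order at most $2$, so $S$ has trivial source, and we take its trivial-source lift. By (1), $\dim S^H>6$.

Let $P$ be a Sylow $\ell$-subgroup of $H$. Restriction embeds $S^H/\nu S=\widehat H^0(H,S)$ in $\widehat H^0(P,S)$. So it suffices to prove
$$\dim\widehat H^0(P,S)\le6.$$
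This is clear if $P=1$.

*Case $\ell=2$.* The lift restricts to a permutation module of $P$. Each of the three involutions $t\in P$ fixes $\chi(t)\le2$ basis elements. So there are at most $6$ non-regular orbits, and their number is $\dim\widehat H^0(P,S)$.

*Case $\ell\in\{3,5\}$.* Let $T$ be the torus of $G$ of order $b$ containing $P$. Write $T=D\times T'$, where $D$ is its Sylow $\ell$-subgroup. Then $D$ is a trivial-intersection Sylow subgroup of $G$, and $N_G(D)$ is dihedral of order $2b$. By the Green correspondence [A, §10], the restriction of $S$ to $N_G(D)$ has at most one non-projective indecomposable summand.

Such a summand is either a uniserial module for $D\rtimes C_2$, or is induced from an indecomposable $T$-module on which $T'$ acts by a character $\lambda\ne\lambda^{-1}$. So at most two $T'$-eigenspaces of $S$ are not free over $D$. In each of these, a generator of $D$ has exactly one non-free Jordan block.

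By (F2), $\chi|_T$ is a multiple of the regular character, plus or minus at most two linear characters. So each $T'$-eigenspace has dimension congruent to $0,\pm1$ or $\pm2$ modulo $|D|$. A non-free block thus has length $n\le2$ or $n\ge|D|-2$.

On restriction to $P$, such a block splits into $k=|D:P|$ blocks, possibly empty, of lengths $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. At most two of them are nonzero and non-free. Each of those contributes one dimension to $\widehat H^0$. Hence $\dim\widehat H^0(P,S)\le4$. ∎

### 5.3 The prime $p$

For an automorphism $\alpha$ of a projective $\mathbb Z_pG$-lattice $Q$, define
$$d_j(\alpha)=\det\big(\alpha\mid\operatorname{Hom}_G(Q,V_j)\big)\in\mathbb F_p^\times .$$

**Lemma 5.2.** *If $d_j(\alpha)=1$ for $1\le j\le29$, then $\operatorname{Det}(\alpha)\in\mathcal U_p$.*

*Proof.* Let $\varphi$ be the Brauer character of $V_j$. By (F4), $\varphi(h)\ge-1$ if $h$ has order $2$ or $3$, and $\varphi(h)+\varphi(h^2)\ge-2$ if $h$ has order $5$. Therefore
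$$60\dim V_j^H\ge(2j+1)-15-20-24=2j-58 .$$
So the set $\Sigma=\{j:V_j^H=0\}$ is contained in $\{1,\dots,29\}$.

Put $\Lambda=\mathbb Z_pG$ and $\varepsilon=\frac1{60}\sum_{h\in H}h$, so that $M_p\cong\Lambda\varepsilon$. The simple modules of $R=\Lambda/\Lambda\varepsilon\Lambda$ are the $V_j$ with $j\in\Sigma$. We claim that
$$R=\prod_{j\in\Sigma}\operatorname{End}_{\mathbb F_p}(V_j).\tag{2}$$
Otherwise $\operatorname{rad}R\ne0$, so $\operatorname{rad}R\ne(\operatorname{rad}R)^2$, and there is a non-split extension $E$ of two simple $R$-modules. By (F4), $pE\ne0$. Hence $E$ is free over $\mathbb Z/p^2$ of some rank $n\le59$, and $E/pE\cong V_j$ with $j\in\Sigma$.

Let an element of order $p$ act on $E$ as $1+y$. Then $y^n\equiv0\pmod p$, so $y^{2n}=0$ and thus $y^p=0$. The equation $(1+y)^p=1$ now says that $py$ times a unit is zero. Hence $y\equiv0\pmod p$. This contradicts the faithfulness of $V_j$ and proves (2).

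Extend $\alpha$ by the identity to a free module $\Lambda^r$ with $r\ge2$, and view it as a matrix. By (2) and the hypothesis, its image in $\mathrm{GL}_r(R)$ has determinant $1$ in each factor. So this image is a product of elementary matrices. Lifting these to $\Lambda$, we may assume without changing $\operatorname{Det}(\alpha)$ that $\alpha\equiv1\pmod{\Lambda\varepsilon\Lambda}$.

Then $\alpha=1+\xi\eta$ for some maps $\eta:\Lambda^r\to M_p^k$ and $\xi:M_p^k\to\Lambda^r$. The map $1+\eta\xi$ is an automorphism of $M_p^k$ with the same $\operatorname{Det}$. Now apply Lemma 2.2. ∎

### 5.4 Global units

**Lemma 5.3.** *For any $(y_1,\dots,y_{29})\in(\mathbb F_p^\times)^{29}$ there is an automorphism $\gamma$ of a $\mathbb ZG$-lattice, projective at $p$, such that $d_j(\gamma)=y_j$ for $1\le j\le29$ and $\operatorname{Det}(\gamma)\in\mathcal U_\ell$ for all $\ell\ne p$.*

*Proof.* Let $\mathbf T$ be a maximal torus of the algebraic group $\mathrm{PGL}_2$ with $|\mathbf T(\mathbb F_p)|=4a$. The fourth powers in $\mathbf T(\mathbb F_p)$ form a cyclic group $C\le G$ of order $a$. Choose an involution $s\in G$ inverting $\mathbf T$.

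For $t\in C$, consider the classical alternating unit
$$w_t=t-1+t^{-1}\in\mathbb ZC.$$
It is a unit because $\gcd(a,6)=1$ implies $\mathbb Z[X]/(X^a-1,X^2-X+1)=0$. It commutes with $s$, so $g\langle s\rangle\mapsto gw_t\langle s\rangle$ defines an automorphism $\gamma_t$ of $\mathbb Z[G/\langle s\rangle]$. This lattice is projective at all odd primes.

If $\ell\nmid30p$, then $\operatorname{Det}(\gamma_t)\in\mathcal U_\ell$ by Lemmas 5.1 and 2.2. If $\ell\mid30$, apply $(\dagger)$ to the action of $\langle C,s\rangle$ on the cosets of $\langle s\rangle$. The element $w_t$ acts trivially on the summand $\mathbb Z_\ell$. The other summand induces to a projective $G$-lattice without fixed vectors. So again $\operatorname{Det}(\gamma_t)\in\mathcal U_\ell$.

Let $z$ be the eigenvalue ratio on $\mathbf T$. Over $\overline{\mathbb F}_p$, the involution $s$ exchanges the weight spaces of weights $z^i$ and $z^{-i}$ in $V_j$, and $w_t$ acts trivially on the zero weight space. Hence
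$$d_j(\gamma_t)=\det\big(w_t\mid V_j^{\langle s\rangle}\big)=\prod_{i=1}^j\big(z(t)^i-1+z(t)^{-i}\big).$$
We will take $\gamma$ to be a direct sum of maps $\gamma_t$. Passing to partial products is an automorphism of $(\mathbb F_p^\times)^{29}$. So it suffices to show that the vectors
$$\big(z(t)^i-1+z(t)^{-i}\big)_{1\le i\le29},\qquad t\in C,$$
generate this finite group.

Suppose they do not. Then there are a character $\omega$ of $\mathbb F_p^\times$ of prime order $r$ and integers $0\le c_i<r$, not all zero, such that the function
$$\Phi=\prod_{i=1}^{29}\big(z^{4i}-1+z^{-4i}\big)^{c_i}$$
satisfies $\omega(\Phi(v))=1$ for all $v\in\mathbf T(\mathbb F_p)$.

The function $\Phi$ is symmetric in $z$ and $z^{-1}$, so it is defined over $\mathbb F_p$. On the smooth completion $\mathbb P^1$ of $\mathbf T$ it has two poles, namely the two points outside $\mathbf T$. It has at most $\sum_{i\le29}8i=3480$ distinct zeros.

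Let $i$ be largest with $c_i\ne0$. Where $z$ is a primitive $24i$-th root of unity, the $i$-th bracket has a simple zero and the earlier brackets do not vanish. So $\Phi$ has a zero of order $c_i$, which is prime to $r$.

Weil's bound [W] says that if a function on $\mathbb P^1$ has $n$ distinct zeros and poles, not all of order divisible by $r$, then its $\omega$-sum over the remaining $\mathbb F_p$-points has absolute value at most $(n-2)\sqrt p$. Thus
$$p-1\le4a=\Big|\sum_{v\in\mathbf T(\mathbb F_p)}\omega(\Phi(v))\Big|\le3480\sqrt p .$$
This is false for $p>1.3\cdot10^7$. ∎

### 5.5 Gluing

**Step 1: a normalization.** Let $\iota_1:H\to G$ be the inclusion, and put $\iota_2(h)=xhx^{-1}$. For an $H$-module $L$, write $L^{[i]}$ for its induction along $\iota_i$. Thus $\mathbb Z^{[1]}=M$ and $\mathbb Z^{[2]}=N$.

Each $h\in H$ lies in a torus of $\widetilde G$, so it commutes with an element outside $G$. Hence $\iota_1(h)$ and $\iota_2(h)$ are conjugate in $G$. It follows that the two $(\mathbb QG,\mathbb QH)$-bimodule structures on $\mathbb QG$ have the same character. Fix an isomorphism between them. It gives isomorphisms
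$$u_L:\mathbb QL^{[1]}\to\mathbb QL^{[2]}$$
that are natural in $L$.

For an isomorphism $g:\mathbb QL^{[1]}\to\mathbb QL^{[2]}$, over $\mathbb Q$ or $\mathbb Q_\ell$, put
$$\delta(g)=\operatorname{Det}(u_L^{-1}g).$$
By naturality, $\delta$ is unchanged when $g$ is transported along an isomorphism of $H$-modules. It is also multiplicative for maps compatible with a short exact sequence of $H$-modules. For two isomorphisms $g,g'$ attached to the same $L$, we have $\delta(g)/\delta(g')=\operatorname{Det}(g'^{-1}g)$.

**Step 2: a global determinant.** For $r=2,3,5$, let $K_r$ be the normalizer in $H$ of a Sylow $r$-subgroup, and let $J_r$ be a complement to that subgroup in $K_r$:
$$(K_2,J_2)=(A_4,C_3),\qquad(K_3,J_3)=(S_3,C_2),\qquad(K_5,J_5)=(D_{10},C_2).$$
Let $\pi_X$ denote the permutation character of $H/X$. We use the relation
$$1+\pi_{J_2}+\pi_{J_3}+\pi_{J_5}=\pi_{\{1\}}+\pi_{K_2}+\pi_{K_3}+\pi_{K_5},\tag{3}$$
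which comes from Dress's idempotent in the Burnside ring of $A_5$. Both sides take the values $81,5,3,1$ on elements of orders $1,2,3,5$.

Each $K_r$ is normalized by an element of $\widetilde G\setminus G$. For $r=2$, use the normalizer $S_4$, which is not contained in $G$ because $8\nmid|G|$. For $r=3,5$, use the involution in the torus of order $2b$ containing the Sylow $r$-subgroup. So some $g_r\in G$ conjugates $\iota_1(K_r)$ to $\iota_2(K_r)$. By Sylow's theorem in $K_r$, we may assume that it also conjugates $\iota_1(J_r)$ to $\iota_2(J_r)$.

Right multiplication by $g_r^{-1}$ gives isomorphisms
$$c_X:\mathbb Z[H/X]^{[1]}\to\mathbb Z[H/X]^{[2]}\qquad(X=J_r,\ K_r),$$
compatible with the projection $H/J_r\to H/K_r$.

For the trivial subgroup, right multiplication by any element of $G$ gives an isomorphism $c_1$. The value $\delta(c_1)$ does not depend on that element, because $G$ is perfect and so acts with determinant $1$ in every representation. Define
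$$\delta_0=\delta(c_1)\prod_{r=2,3,5}\frac{\delta(c_{K_r})}{\delta(c_{J_r})}.$$

**Step 3: local isomorphisms.** For each prime $\ell$, we construct $\mathbb Z_\ell H$-lattices $A,B$ and isomorphisms $g_A:A^{[1]}\to A^{[2]}$ and $g_B:B^{[1]}\to B^{[2]}$ such that:

* $\mathbb Z_\ell\oplus A\cong B$;
* $\delta(g_B)/\delta(g_A)=\delta_0$;
* $B^{[1]}\in\operatorname{add}(M_\ell)$ if $\ell\ne p$, and $B^{[1]}$ is projective if $\ell=p$.

Recall that projective $\mathbb Z_\ell H$-lattices are determined by their characters.

If $\ell\nmid30$, take
$$A=\bigoplus_r\mathbb Z_\ell[H/J_r],\qquad B=\mathbb Z_\ell H\oplus\bigoplus_r\mathbb Z_\ell[H/K_r],$$
and let $g_A,g_B$ be the direct sums of the maps $c_X$. These lattices are projective, so the three properties follow from (3) and Lemma 5.1.

Now let $\ell\in\{2,3,5\}$. For $X\le Y\le H$, put
$$Q(X,Y)=\ker\big(\mathbb Z_\ell[H/X]\to\mathbb Z_\ell[H/Y]\big).$$
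This lattice has no nonzero $H$-fixed vectors. It is projective in the following three cases.

* $Q(J_r,K_r)$ for $r\ne\ell$. Apply $(\dagger)$ to the Frobenius group $K_r$ acting on $K_r/J_r$, and induce to $H$.
* $Q(K_\ell,H)$. Apply $(\dagger)$ to the action of $H$ on its $5$, $10$ or $6$ Sylow $\ell$-subgroups.
* $Q(1,J_\ell)$, since $\ell\nmid|J_\ell|$.

Take
$$A=\bigoplus_{r\ne\ell}Q(J_r,K_r),\qquad B=\mathbb Z_\ell[H/K_\ell]\oplus Q(1,J_\ell).$$
Then $B=\mathbb Z_\ell\oplus Q(K_\ell,H)\oplus Q(1,J_\ell)$. By (3), the projective lattices $A$ and $Q(K_\ell,H)\oplus Q(1,J_\ell)$ have the same character. So $\mathbb Z_\ell\oplus A\cong B$. The lattice $B^{[1]}$ is the sum of $M_\ell$ and a projective lattice without fixed vectors, so it lies in $\operatorname{add}(M_\ell)$ by Lemma 5.1.

Let $g_A$ be given by the restrictions of the maps $c_{J_r}$ for $r\ne\ell$. Choose $c_1$ compatible with $c_{J_\ell}$, and let $g_B$ be the sum of $c_{K_\ell}$ and the restriction of $c_1$. Then
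$$\delta(g_A)=\prod_{r\ne\ell}\frac{\delta(c_{J_r})}{\delta(c_{K_r})},\qquad\delta(g_B)=\delta(c_{K_\ell})\frac{\delta(c_1)}{\delta(c_{J_\ell})},$$
so $\delta(g_B)/\delta(g_A)=\delta_0$. This completes the construction.

For every $\ell$, we now have $M_\ell\oplus A^{[1]}\cong N_\ell\oplus A^{[2]}$ and $A^{[1]}\cong A^{[2]}$. The Krull–Schmidt theorem gives an isomorphism $f'_\ell:M_\ell\to N_\ell$. Transport $f'_\ell\oplus g_A$ along $\mathbb Z_\ell\oplus A\cong B$ to an isomorphism $g':B^{[1]}\to B^{[2]}$. Then $\beta_\ell=g'^{-1}g_B$ is an automorphism of $B^{[1]}$, and
$$\delta_0/\delta(f'_\ell)=\operatorname{Det}(\beta_\ell).\tag{4}$$
For $\ell\ne p$, this lies in $\mathcal U_\ell$ by Lemma 2.2.

**Step 4: correction at $p$.** By Lemma 5.3, choose $\gamma$ with $d_j(\gamma)=d_j(\beta_p)^{-1}$ for $1\le j\le29$. Put $\delta_1=\delta_0\operatorname{Det}(\gamma)$. Then
$$\delta_1/\delta(f'_\ell)\in\mathcal U_\ell\qquad\text{for every }\ell.$$
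For $\ell\ne p$, this follows from (4) and Lemma 5.3. For $\ell=p$, it follows from (4) and Lemma 5.2 applied to $\beta_p\oplus\gamma$. Composing $f'_\ell$ with a suitable automorphism of $M_\ell$, we obtain isomorphisms $f_\ell:M_\ell\to N_\ell$ with $\delta(f_\ell)=\delta_1$ for all $\ell$.

By construction, $\delta_1$ is a product of determinants of automorphisms of $\mathbb QG$-modules. All these modules lie in $\operatorname{add}(\mathbb QM)$ by (1). So Lemma 2.2 gives $\theta\in\operatorname{Aut}(\mathbb QM)$ with $\operatorname{Det}(\theta)=\delta_1$.

Put $f=u_{\mathbb Z}\theta:\mathbb QM\to\mathbb QN$. Then $\operatorname{Det}(f^{-1}f_\ell)=1$ for every $\ell$, and Lemma 2.1 gives $M\cong N$. This proves Theorem A. ∎
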